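\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\DKS}{\Delta_{\rm KS}}
\newcommand{\TV}[1]{\left\|#1\right\|_{\rm TV}}

\begin{document}

\title{Broadcasting with Asymmetric Random Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the reconstruction problem on trees for 2-spin broadcasting models in which every edge carries an independent random matrix. Efthymiou and Zampetakis showed that the Kesten--Stigum bound is the threshold when the matrices are symmetric. We remove the symmetry assumption.

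For ferromagnetic matrices with stationary distribution $(\pi,1-\pi)$, we prove that the Kesten--Stigum bound is the exact threshold whenever $\pi(1-\pi)\ge 1/6$. This holds for every degree, for every Galton--Watson tree of finite mean, and at the critical point. The constant $1/6$ is optimal. For $\pi$ near this boundary, tightness was previously known only at large degree, even for a single fixed matrix. For an arbitrary mixture of ferromagnetic and antiferromagnetic matrices we prove tightness when $\pi(1-\pi)\ge 1/5$. This gives the exact reconstruction threshold of the hard-core model on the $\Delta$-ary tree for $2\le\Delta\le 6$.

The main new tool is a subadditivity inequality for the maximum of the Fisher information over an interval of priors. The proofs use no computer assistance.
\end{abstract}

\maketitle

\section{Introduction}

A spin is placed at the root of a tree and is passed down the edges, each of which corrupts it independently. The \emph{reconstruction problem} asks whether the spins far from the root still carry information about it. The same question decides whether the corresponding Gibbs measure is extremal, and it is closely tied to community detection in sparse random graphs.

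Motivated by spin-glasses, Efthymiou and Zampetakis \cite{EZ} let each edge draw its own transition matrix at random. They determined the threshold for two spins and \emph{symmetric} matrices. Symmetry excludes several basic models: the Ising model with an external field, the hard-core model, and the local limit of the block model with two communities of unequal size. For these models the spectral prediction for the threshold is sometimes false. In this work we determine exactly when it is true in the ferromagnetic case, and we prove it in a large part of the general case.

\subsection{Broadcasting, asymmetry and the Kesten--Stigum bound}
Let $M$ be a stochastic matrix indexed by the spins $\{+,-\}$. Given that a vertex has spin $s$, each of its children independently receives spin $t$ with probability $M(s,t)$. If the parent is $+$ with probability $p$, then the child is $+$ with probability
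\[
M[p]=M(-,+)+\lambda p, \qquad\text{where } \lambda=\lambda(M)=M(+,+)-M(-,+)
\]
is the second eigenvalue of $M$. The matrix is \emph{ferromagnetic} if $\lambda\ge0$. We write $M_{\pi,\lambda}$ for the matrix with second eigenvalue $\lambda$ and stationary distribution $(\pi,1-\pi)$, so that $M_{\pi,\lambda}[p]=\pi+\lambda(p-\pi)$. By exchanging the spins we may and do assume $0<\pi\le 1/2$. The possible eigenvalues are then $-\pi/(1-\pi)\le\lambda\le1$.

On the $\Delta$-ary tree, reconstruction holds if $\Delta\lambda^2>1$ \cite{KS}. This is the Kesten--Stigum bound, or KS-bound. For $\pi=1/2$ it is tight, and general trees and the critical case are well understood \cite{BRZ,EKPS,PP}. Mossel \cite{Mos} showed that it is not tight for very asymmetric matrices. Borgs, Chayes, Mossel and Roch \cite{BCMR} showed that it is tight when the asymmetry is small.

Liu and Ning \cite{LN} located the boundary at large degree. They proved that the KS-bound is not tight, for any $\Delta\geq 2$, if $\pi(1-\pi)<1/6$. They also proved that it is tight if $\pi(1-\pi)>1/6$ and $\Delta$ exceeds a constant that depends on $\pi$. The same critical asymmetry,
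\[
p_*=\frac12-\frac1{\sqrt{12}}=0.2113\ldots,\qquad p_*(1-p_*)=\frac16,
\]
appears for the block model at large degree \cite{CLM}. Ricci-Tersenghi, Semerjian and Zdeborov\'a \cite{RSZ} predicted from the cavity method that it does not depend on the degree distribution.

Two further values of $\pi$ follow from recent preprints on the Potts model, which establish the KS-bound on all regular and Poisson trees for three states \cite{OA3} and for four ferromagnetic states \cite{OA4}. Merging all states but one gives tightness for a fixed matrix with $\pi=1/3$, or with $\pi=1/4$ and $\lambda\ge 0$. To our knowledge, tightness at every degree on the whole interval $p_*\le\pi\le 1/2$ has remained open, already for a fixed ferromagnetic matrix.

\subsection{Broadcasting with asymmetric random matrices}
Let $\psi$ be a distribution on $2\times2$ stochastic matrices. Each edge of a tree with root $r$ receives an independent sample from $\psi$, and the spins $\sigma$ are then broadcast using these matrices. Given the tree and the matrices, let $\mu_h^{\pm}$ be the law of the spins at distance $h$ from $r$, conditional on $\sigma(r)=\pm$.

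\begin{definition}[\cite{EZ}]
The model exhibits \emph{reconstruction} if $\limsup_{h\to\infty}\E\TV{\mu_h^+-\mu_h^-}>0$, and \emph{non-reconstruction} otherwise. The expectation is over the matrices, and over the tree if it is random.
\end{definition}

In \cite{EZ} the KS-bound is defined through the matrix $\E[M\otimes M]$. For two spins, with or without symmetry, that definition reduces to
\[
\DKS(\psi)=\left(\E\left[\lambda(M)^2\right]\right)^{-1},\qquad M\sim\psi .
\]
The main theorem of \cite{EZ} states that, for symmetric matrices, the $\Delta$-ary tree exhibits reconstruction if $\Delta>\DKS$ and non-reconstruction if $\Delta<\DKS$. It is extended there to Galton--Watson trees whose offspring distribution has a finite second moment.

\section{Results}\label{sec:results}

We begin with the $\Delta$-ary tree. Let
\[
J=[p_*,1-p_*]=\{p:\ p(1-p)\ge 1/6\},\qquad \cM_*=\{M:\ M[p]\in J\text{ for all }p\in J\}.
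\]
The family $\cM_*$ contains every symmetric matrix. It also contains every ferromagnetic $M_{\pi,\lambda}$ with $\pi\in J$, since $M_{\pi,\lambda}[p]$ is then a convex combination of $p$ and $\pi$.

\begin{theorem}\label{thm:main}
Let $\psi$ be any distribution on $\cM_*$, and let $\Delta\ge2$. The model on the $\Delta$-ary tree exhibits reconstruction if and only if $\Delta>\DKS(\psi)$.
\end{theorem}

The matrices in Theorem \ref{thm:main} need not share a stationary distribution. When they do, and the asymmetry is somewhat smaller, we can allow all eigenvalues of either sign. Let $\cM_\pi$ be the family of all matrices $M_{\pi,\lambda}$.

\begin{theorem}\label{thm:signs}
Suppose that $\pi(1-\pi)\ge1/5$. Let $\psi$ be any distribution on $\cM_\pi$, and let $\Delta\ge 2$. The model on the $\Delta$-ary tree exhibits reconstruction if and only if $\Delta>\DKS(\psi)$.
\end{theorem}

The most antiferromagnetic matrices are those of the \emph{hard-core model}, $H_z[p]=z(1-p)$ for $0<z<1$. On the $\Delta$-ary tree, $H_z$ corresponds to fugacity $z/(1-z)^{\Delta+1}$. The KS-bound is known not to be tight for this model at large degree \cite{BW,BST}.

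\begin{corollary}\label{cor:hc}
For $2\le\Delta\le6$, the hard-core model $H_z$ on the $\Delta$-ary tree exhibits reconstruction if and only if $z>\Delta^{-1/2}$.
\end{corollary}

The proof of Corollary \ref{cor:hc} appears in Section \ref{sec:hc}.

\subsection{The case of the Galton--Watson tree}
Theorems \ref{thm:main} and \ref{thm:signs} are special cases of the following result, which needs no second moment. We prove its two directions in Sections \ref{sec:nonrecon} and \ref{sec:recon}.

\begin{theorem}\label{thm:GW}
Let $\psi$ be a distribution on $\cM_*$, or on $\cM_\pi$ for some $\pi$ with $\pi(1-\pi)\ge1/5$. For any offspring distribution with mean $d\in(1,\infty)$, the model on the Galton--Watson tree exhibits reconstruction if and only if $d>\DKS(\psi)$.
\end{theorem}

\subsection{Optimality of the constant $1/6$}
The next theorem extends the non-tightness result of \cite{LN} to random matrices and random trees. It is proved in Section \ref{sec:sharp}.

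\begin{theorem}\label{thm:sharp}
Suppose that $\pi(1-\pi)<1/6$, and that the offspring distribution has mean $d>1$ and a finite second moment. Let $M_{\pi,\lambda}$ be a random matrix with $d\,\E\lambda^2=1$ and $\Pr[0<|\lambda|<1]>0$. There is $\theta_0<1$ such that, for all $\theta\in[\theta_0,1]$, the model with matrices distributed as $M_{\pi,\theta\lambda}$ exhibits reconstruction.
\end{theorem}

The condition $\Pr[0<|\lambda|<1]>0$ only excludes percolation, where each edge either copies the spin or forgets it. Together, Theorems \ref{thm:GW} and \ref{thm:sharp} settle the ferromagnetic case.

\begin{corollary}\label{cor:dichotomy}
Fix an offspring distribution with mean $d>1$ and a finite second moment, for example that of the $\Delta$-ary tree. For ferromagnetic matrices in $\cM_\pi$, the condition $d<\DKS(\psi)$ implies non-reconstruction for every $\psi$ if and only if $\pi(1-\pi)\ge1/6$.
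\end{corollary}

One would like to delete the word ``ferromagnetic'' from Corollary \ref{cor:dichotomy}. We have not been able to do so. For matrices in $\cM_\pi$, our results leave tightness undecided only when $1/6\le\pi(1-\pi)<1/5$ and $\psi$ gives positive mass to eigenvalues $\lambda<-(\pi-p_*)/(1-p_*-\pi)$, which are the ones outside $\cM_*$. For the hard-core model, Theorem \ref{thm:sharp} gives reconstruction at $z=\Delta^{-1/2}$ for all $\Delta\ge14$. Whether Corollary \ref{cor:hc} extends to $7\le\Delta\le13$ remains open.

\subsubsection*{Notation}
Given $\pi\in(0,1/2]$, we set
\[
z=\frac{\pi}{1-\pi},\qquad a=-\sqrt z,\qquad b=\frac1{\sqrt z},\qquad \kappa=a+b,\qquad v(x)=(1+ax)(1+bx)=1+\kappa x-x^2 .
\]
Then $ab=-1$, $\kappa a=z-1$ and $(b-a)^2=\kappa^2+4=1/(\pi(1-\pi))$. So $\pi(1-\pi)=1/6$ corresponds to $\kappa^2=2$, and $\pi(1-\pi)=1/5$ to $\kappa^2=1$. On $[a,b]$ we have $v\ge0$ and $1+\kappa x>0$. The number of children of the root is denoted by $N$.

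\section{Approach}

\subsection*{Non-reconstruction}
We look for a measure of information, or \emph{potential}, with two properties. It should be subadditive when subtrees are joined at a vertex, and it should shrink by a factor $\lambda^2$ across an edge. This scheme is well known \cite{BCMR,FK,GP}; see \cite{Gu} for a recent discussion. The difficulty is to find the potential. For asymmetric matrices, the $\chi^2$-information contracts by exactly $\lambda^2$ but is not always subadditive. The symmetrised relative entropy is additive but does not contract enough.

Our first potential comes from viewing the prior $p$ of the root as a parameter. Let $\cI(p)$ be the Fisher information that the leaves carry about $p$. Crossing an edge replaces $\cI(p)$ by $\lambda^2\,\cI(M[p])$. Hence the \emph{maximum} of $\cI$ over any invariant interval contracts by $\lambda^2$. We prove that this maximum is subadditive when the interval is $J$. Subadditivity can fail at one endpoint of $J$, but only when the information is larger at the other endpoint, and that surplus pays for the failure. Looking at many priors at once was suggested by the $\chi^2$ description of the less-noisy order in \cite{MP}.

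A strongly antiferromagnetic matrix need not preserve $J$. For Theorem \ref{thm:signs} we therefore replace the maximum by an \emph{average} of $\cI$ against a Beta distribution with mean $\pi$. This average is a function of the R\'enyi divergence of order $2-3\pi$. Subadditivity is then easy, and the work lies in proving contraction.

\subsection*{Reconstruction}
Above the KS-bound we use a centred and truncated version of the flip-majority vote of \cite{EZ}, with the second moment argument of \cite{EKPS}. For Theorem \ref{thm:sharp} we follow the second-order expansion method of Sly \cite{Sly}, as Liu and Ning did.

\section{Tree recursions and potentials}

A \emph{channel} is a pair $W=(W_+,W_-)$ of probability measures on a common space. It is \emph{trivial} if $W_+=W_-$. We write $W_p=pW_++(1-p)W_-$, and we define the channels $MW$ and $W\otimes W'$ by
\[
(MW)_p=W_{M[p]},\qquad (W\otimes W')_\pm=W_\pm\times W'_\pm .
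\]
Let $W^{(h)}=(\mu_h^+,\mu_h^-)$. Let $M_i$ be the matrix on the edge from $r$ to its $i$-th child, and let $W_i^{(h)}$ be the analogous channel for the subtree of that child. The Markov property gives
\begin{equation}\label{eq:recursion}
W^{(h+1)}=M_1W_1^{(h)}\otimes\cdots\otimes M_NW_N^{(h)},
\end{equation}
where an empty product is trivial.

Fix a reference value $\pi$. The \emph{statistic} of $W$ is the random variable
\[
X=\frac1{b-a}\cdot\frac{dW_+-dW_-}{dW_\pi}\qquad\text{under the measure }W_\pi .
\]
The densities of $W_+$ and $W_-$ with respect to $W_\pi$ are $1+bX$ and $1+aX$. Hence $X\in[a,b]$, $\E X=0$ and $\E X^2=1-\E v(X)\le1$. Conversely, every mean-zero law on $[a,b]$ arises from a channel in this way. The statistic of $M_{\pi,\lambda}W$ is $\lambda X$. Also,
\begin{equation}\label{eq:TV}
\TV{W_+-W_-}=\frac{b-a}{2}\,\E|X| .
\end{equation}

For $x,y\in[a,b]$, let
\[
x*y=\frac{x+y+\kappa xy}{1+xy},\qquad Q(x,y)=(1+xy)\,v(x*y),\qquad K(x,y)=(\kappa-x)(\kappa-y)-1-Q(x,y).
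\]
We have $1+xy>0$, except at the corners $(a,b)$ and $(b,a)$, where we set $x*y=0$. The second identity below is essentially the moment computation of \cite{BCMR}.

\begin{lemma}\label{lem:product}
We have $x*y\in[a,b]$ and $(1+xy)\,Q(x,y)=v(x)v(y)$. Let $X,Y$ be the statistics of $W,W'$, taken independent, and let $Z$ be the statistic of $W\otimes W'$. For any bounded measurable $\varphi$,
\begin{align}
\E\varphi(Z)&=\E\left[(1+XY)\,\varphi(X*Y)\right],\label{eq:law}\\
\E Z^2&=\E X^2+\E Y^2+\E\left[X^2Y^2K(X,Y)\right].\label{eq:second}
\end{align}
\end{lemma}

\begin{proof}
For $s\in\{a,b\}$ we have $s^2=1+\kappa s$, and so
\[
(1+sx)(1+sy)=(1+xy)\left(1+s\,(x*y)\right).
\]
This gives the first two claims. It also shows that $(W\otimes W')_\pi$ has density $1+XY$ with respect to $W_\pi\times W'_\pi$, and that $Z=X*Y$. This is \eqref{eq:law}.

It follows that $1-\E Z^2=\E v(Z)=\E Q(X,Y)$. Now substitute
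\[
Q(x,y)=v(x)v(y)(1-xy)+x^2y^2Q(x,y),
\]
and use $\E v(X)=1-\E X^2$ and $\E[Xv(X)]=\E[X^2(\kappa-X)]$. This gives \eqref{eq:second}.
\end{proof}

\begin{definition}
A \emph{potential} for a family $\cM$ of matrices is a bounded measurable function $\Phi\ge0$ of the channel that vanishes on trivial channels and satisfies the following.
\begin{itemize}
\item[(P1)] $\TV{W_+-W_-}^2\le2\,\Phi(W)$.
\item[(P2)] $\Phi(MW)\le\lambda(M)^2\,\Phi(W)$ for all $M\in\cM$.
\item[(P3)] $\Phi(W\otimes W')\le\Phi(W)+\Phi(W')$. Moreover, for each $\varepsilon>0$ there is $\gamma(\varepsilon)>0$ such that the two sides differ by at least $\gamma(\varepsilon)$ whenever $\Phi(W),\Phi(W')\ge\varepsilon$.
\end{itemize}
\end{definition}

The two propositions below are the core of this work. We prove them in Sections \ref{sec:fisher} and \ref{sec:renyi}.

\begin{proposition}\label{prop:fisher}
The family $\cM_*$ has a potential.
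\end{proposition}

\begin{proposition}\label{prop:renyi}
If $\pi(1-\pi)\ge1/5$, then the family $\cM_\pi$ has a potential.
\end{proposition}

\section{Theorem \ref{thm:GW} - Proof of non-reconstruction}\label{sec:nonrecon}

Let $\Phi$ be the potential from Proposition \ref{prop:fisher} or \ref{prop:renyi}, and let $\Phi_{\max}$ be its supremum. First consider a fixed tree with fixed matrices $M_e$ from the family. Induction on \eqref{eq:recursion} gives
\[
\TV{\mu_h^+-\mu_h^-}^2\le 2\,\Phi_{\max}\sum_{u\text{ at level }h}\ \prod_{e\in\mathrm{path}(r,u)}\lambda(M_e)^2 .
\]
This is the asymmetric counterpart of the bound in \cite{EZ}. Averaging it settles the case $d<\DKS$. The following argument also covers $d=\DKS$.

Assume $d\,\E\lambda^2\le1$. Let $e_h=\E\,\Phi(W^{(h)})$ and $V_i=M_iW_i^{(h)}$. The channels $V_i$ are i.i.d.\ and independent of $N$. When $N\ge 2$, we apply the strict form of (P3) to $V_1,V_2$, and the plain form to the remaining factors. For every $\varepsilon>0$ this gives
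\begin{equation}\label{eq:drift}
e_{h+1}\le d\,\E\Phi(V_1)-\gamma(\varepsilon)\Pr[N\ge2]\,\Pr[\Phi(V_1)\ge\varepsilon]^2 .
\end{equation}
By (P2) and independence, $d\,\E\Phi(V_1)\le e_h$. So $e_h$ decreases to a limit $e_\infty$.

Suppose that $e_\infty>0$, and take $\varepsilon=e_\infty/(2d)$. By \eqref{eq:drift} we have $\E\Phi(V_1)\ge2\varepsilon$ for all $h$, and therefore $\Pr[\Phi(V_1)\ge\varepsilon]\ge\varepsilon/\Phi_{\max}$. Since $d>1$, we also have $\Pr[N\ge2]>0$. Then \eqref{eq:drift} says that $e_h$ drops by a fixed positive amount at every step, which is impossible. Hence $e_h\to0$, and (P1) gives non-reconstruction. \qed

\section{Proof of Proposition \ref{prop:fisher}}\label{sec:fisher}

For $p\in(0,1)$, define the Fisher information and our potential by
\[
\cI_W(p)=\int\frac{(dW_+-dW_-)^2}{dW_p},\qquad \Phi(W)=\frac16\max_{p\in J}\cI_W(p).
\]
We have $\cI_{MW}(p)=\lambda(M)^2\,\cI_W(M[p])$, so (P2) holds for every $M\in\cM_*$.

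In the rest of this section the reference value is $\pi=p_*$. Thus $\kappa=\sqrt2$, $(b-a)^2=6$ and $\kappa a=1-\sqrt3$. The function $\cI_W$ is convex, and $dW_{1-p_*}/dW_{p_*}=1+\kappa X$. Therefore $\Phi(W)=\max\{u(W),w(W)\}$, where
\[
u(W)=\frac{\cI_W(p_*)}6=\E X^2,\qquad w(W)=\frac{\cI_W(1-p_*)}6=\E\,\frac{X^2}{1+\kappa X}.
\]
Exchanging $W_+$ and $W_-$ exchanges $u$ and $w$. In particular $\Phi\le1$. Property (P1) follows from \eqref{eq:TV}. For (P3) we use the following pointwise bound, which is proved in Section \ref{sec:kernel}.

\begin{lemma}\label{lem:kernel}
Let $\kappa=\sqrt2$. For all $x,y\in[a,b]$,
\[
(1+\kappa x)(1+\kappa y)\,K(x,y)+\kappa x\,(1+v(y))+\kappa y\,(1+v(x))\le0 .
\]
The inequality is strict if $x,y>0$.
\end{lemma}

We claim that for non-trivial channels $W,W'$,
\begin{equation}\label{eq:strict}
\Phi(W\otimes W')<\Phi(W)+\Phi(W').
\end{equation}
Exchanging the spins commutes with $\otimes$ and preserves $\Phi$. So it suffices to prove \eqref{eq:strict} with $u(W\otimes W')$ on the left. Since $u\le1$, we may assume that $\Phi(W)+\Phi(W')\le1$.

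Write $u,w$ for the values at $W$, and set
\[
\delta=w-u=-\E\,\frac{\kappa X^3}{1+\kappa X},\qquad \alpha=\E\,\frac{X^2(1+v(X))}{1+\kappa X}\ge0 .
\]
Primed letters refer to $W'$. Multiply the inequality of Lemma \ref{lem:kernel} by $x^2y^2/((1+\kappa x)(1+\kappa y))$ and take expectations. Both $X$ and $Y$ are positive with positive probability, so \eqref{eq:second} gives
\[
u(W\otimes W')<u+u'+\delta\alpha'+\delta'\alpha .
\]
Since $\Phi(W)=u+\max\{\delta,0\}$, it remains to show that
\begin{equation}\label{eq:pay}
\delta\alpha'+\delta'\alpha\le\max\{\delta,0\}+\max\{\delta',0\}.
\end{equation}

We have $\E[1+\kappa X]=1$, so the Cauchy--Schwarz inequality gives $\E[X^4/(1+\kappa X)]\ge u^2$. Hence
\begin{equation}\label{eq:alpha}
\alpha=w+u-\E\,\frac{X^4}{1+\kappa X}\le 1+\delta-(1-u)^2 .
\end{equation}
If $\delta\le0$, then $0\le\alpha\le1$ and $\delta\alpha'\le0$, so \eqref{eq:pay} holds. The case $\delta'\le0$ is the same.

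Suppose that $\delta,\delta'>0$. From $w+w'\le1$ we get $(1-u)+(1-u')\ge1+\delta+\delta'$. By Cauchy--Schwarz again,
\[
\frac{(1-u)^2}{\delta}+\frac{(1-u')^2}{\delta'}\ge\frac{(1+\delta+\delta')^2}{\delta+\delta'}\ge4 .
\]
With \eqref{eq:alpha}, this gives $\delta\alpha'+\delta'\alpha\le\delta+\delta'+\delta\delta'(2-4)\le\delta+\delta'$. This proves \eqref{eq:pay}, and hence \eqref{eq:strict}. If $W$ or $W'$ is trivial, the two sides of \eqref{eq:strict} are equal.

Finally, if $\varphi$ is continuous on $[a,b]$, then $(1+xy)\varphi(x*y)$ is continuous on $[a,b]^2$, corners included. By \eqref{eq:law}, both sides of \eqref{eq:strict} are therefore weakly continuous in the laws of $X$ and $Y$. The mean-zero laws on $[a,b]$ with $\Phi\ge\varepsilon$ form a compact set. So the gap in \eqref{eq:strict} has a positive lower bound $\gamma(\varepsilon)$ on pairs of such laws. This completes (P3). \qed

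\subsection{Proof of Lemma \ref{lem:kernel}}\label{sec:kernel}
Put $S=\kappa(x+y)$ and $P=2xy$, and write $Q=Q(x,y)$. Since $\kappa^2=2$, we have
\begin{align*}
(1+\kappa x)(1+\kappa y)&=1+S+P,\\
K(x,y)&=1-S+\tfrac12P-Q,\\
\kappa x(1+v(y))+\kappa y(1+v(x))&=2S+2P-\tfrac12SP,\\
(2+P)\,Q=2v(x)v(y)&=2+2S+4P-S^2-SP+\tfrac12P^2 .
\end{align*}
By the first three identities, the left side of the lemma equals
\[
1+2S+\tfrac72P-S^2-SP+\tfrac12P^2-(1+S+P)\,Q .
\]
By the fourth, this equals
\[
D=(1-S)\,Q-(1+xy).
\]

If $S\ge1$, then $D\le-(1+xy)$, and both claims follow. This case includes the two corners, where $S=2$.

If $S<1$, we use $v(t)\le1+\kappa t$ to get $Q\le1+S+\tfrac32P$. Hence
\[
D\le-S^2+P\left(1-\tfrac32S\right).
\]
The right side is affine in $P$, and $-2\le P\le S^2/4$. At $P=-2$ it equals $-(1-S)(2-S)$, which is negative. At $P=S^2/4$ it equals $-\tfrac38S^2(2+S)$. Since $S\ge2(1-\sqrt3)>-2$, this is negative unless $S=0$. So $D\le0$, and $D<0$ when $x,y>0$. \qed

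\section{Proof of Proposition \ref{prop:renyi}}\label{sec:renyi}

The reference value is now the stationary probability $\pi$, and $\kappa^2\le1$. Let $\beta$ have the $\mathrm{Beta}(3\pi,3-3\pi)$ distribution, and let $\xi=a+(b-a)\beta$. Then $\E\xi=0$ and $\E\xi^2=1/4$. Define
\[
f(x)=\E\,\frac{x^2}{1+\xi x},\qquad B(W)=\E f(X).
\]
The function $f:[a,b]\to[0,\infty]$ is continuous, and $f(x)\ge x^2$ by Jensen's inequality. We have $f(0)=f'(0)=0$. Since $1+\xi x=\beta(1+bx)+(1-\beta)(1+ax)$, the Beta integral gives
\begin{equation}\label{eq:fpp}
f''(x)=2\,\E(1+\xi x)^{-3}=2\,(1+bx)^{-3\pi}(1+ax)^{-3(1-\pi)} .
\end{equation}
Set $k=2-3\pi$ and $c=\kappa^2-\tfrac12$. Then $k(k-1)(b-a)^2=2c$ and $kb+(1-k)a=2\kappa$. Comparing second derivatives, we obtain
\begin{equation}\label{eq:hellinger}
(1+bx)^k(1+ax)^{1-k}=1+2\kappa x+cf(x).
\end{equation}
Thus $1+cB(W)=\int(dW_+)^k(dW_-)^{1-k}$, and this integral is multiplicative under $\otimes$. So, when $B(W)$ and $B(W')$ are finite,
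\begin{equation}\label{eq:mult}
B(W\otimes W')=B(W)+B(W')+c\,B(W)B(W').
\end{equation}
For $c=0$, equation \eqref{eq:fpp} shows that $B(W)$ is a constant multiple of the relative entropy $\mathrm{KL}(W_+\|W_-)$. So \eqref{eq:mult} holds in that case too.

\subsection*{The case $c<0$}
Take $\Phi=B$, which is at most $1/|c|$. Properties (P1) and (P3) follow from \eqref{eq:TV} and \eqref{eq:mult}. For (P2), let $p(x)=\pi(1+bx)$. Then \eqref{eq:fpp} reads $f''(x)=2\exp\left(3\,\mathrm{KL}(\pi\|p(x))\right)$, where the relative entropy is between Bernoulli distributions. The matrix $M_{\pi,\lambda}$ fixes $\pi$ and maps $p(x)$ to $p(\lambda x)$. By data processing, $f''(\lambda x)\le f''(x)$. Integrating twice gives $f(\lambda x)\le\lambda^2f(x)$, and (P2) follows.

\subsection*{The case $0\le c\le 1/2$}
Here $\tfrac12\le\kappa^2\le1$. Equivalently, $z_0\le z\le\tfrac12$, where $z_0=(3-\sqrt5)/2=0.3819\ldots$. Take
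\[
\Phi(W)=\left(\frac1{B(W)}+\frac14\right)^{-1}=4\tanh\left(\tfrac12\log\left(1+\tfrac12B(W)\right)\right)\in[0,4].
\]
Since $B(W)\ge\E X^2$ and $\E X^2\le 1$, we have $\Phi(W)\ge\frac45\E X^2$. So \eqref{eq:TV} gives (P1). By \eqref{eq:mult}, the quantity $1+B/2$ is submultiplicative. The addition formula for $\tanh$ then gives
\[
\Phi(W\otimes W')\le\frac{\Phi(W)+\Phi(W')}{1+\Phi(W)\Phi(W')/16},
\]
which implies (P3). For (P2) we use the following lemma, proved in Section \ref{sec:contract}.

\begin{lemma}\label{lem:contract}
Let $z_0\le z\le1/2$, and let $\lambda\in(0,1)$ or $\lambda=-z$. There is $t\in[0,3/5]$ such that, for all non-zero $x\in(a,b)$,
\[
\frac{\lambda^2}{f(\lambda x)}\ge\frac1{f(x)}+\frac{1-\lambda^2}{4(1+tx)} .
\]
\end{lemma}

Let $R(s,s')=(1/s+1/s')^{-1}$, which is concave. The lemma says that
\[
\lambda^{-2}f(\lambda x)\le R\left(f(x),\frac{4(1+tx)}{1-\lambda^2}\right),
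\]
and by continuity this holds on all of $[a,b]$. Since $\E X=0$, Jensen's inequality yields
\[
\lambda^{-2}B(M_{\pi,\lambda}W)\le R\left(B(W),\frac4{1-\lambda^2}\right).
\]
If $B(W)=\infty$, the same bound follows from $R(s,s')\le s'$. Rearranging gives $\Phi(M_{\pi,\lambda}W)\le\lambda^2\Phi(W)$.

The values $\lambda\in\{0,1\}$ are trivial. The values $\lambda\in(-z,0)$ follow from $M_{\pi,\lambda}=M_{\pi,|\lambda|/z}\,M_{\pi,-z}$. This proves (P2). \qed

\subsection{Proof of Lemma \ref{lem:contract}}\label{sec:contract}

\subsubsection*{Step 1: a representation of $1/f$}
There is a random variable $\xi'\in[a,b]$ such that, for non-zero $x\in(a,b)$,
\begin{equation}\label{eq:cf}
\frac1{f(x)}=\frac1{x^2}-\frac{g(x)}4,\qquad\text{where } g(x)=\E\,\frac1{1+\xi'x}.
\end{equation}
This is the first step of the Jacobi continued fraction. Indeed, in $L^2$ of the law of $\xi$, let $A$ be the compression of multiplication by $\xi$ to the mean-zero functions. The Schur complement formula gives $x^2/f(x)=1-x^2\langle\xi,(1+xA)^{-1}\xi\rangle$. The law of $\xi'$ is the spectral measure of $A$ at the unit vector $2\xi$.

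By \eqref{eq:cf}, the lemma is equivalent to
\begin{equation}\label{eq:goal}
g(x)-\lambda^2g(\lambda x)\ge\frac{1-\lambda^2}{1+tx}.
\end{equation}
We write
\[
g(x)=1-mx+x^2\chi(x),\qquad m=\E\xi',\qquad \chi(x)=\E\,\frac{(\xi')^2}{1+\xi'x}.
\]
The function $\chi$ is smooth and convex on $(a,b)$.

\subsubsection*{Step 2: bounds on $\chi$}
The logarithmic derivative of the left side of \eqref{eq:hellinger} is $(2\kappa-x)/v(x)$. This gives $vf'=(2\kappa-x)f+2x$ for $c\neq0$, and by continuity in $\pi$ also for $c=0$. Substituting \eqref{eq:cf}, we get
\[
xv\,g'=4-(4+2\kappa x-x^2)\,g+\tfrac12x^2g^2 .
\]
The terms of order $x$ give $m=2\kappa/5$. The equation then becomes
\begin{equation}\label{eq:ode}
xv\,\chi'=1+\tfrac65\kappa^2-\tfrac45\kappa x+\tfrac12g^2-(6+4\kappa x-3x^2)\,\chi .
\end{equation}
Setting $x=0$ gives $\chi_0:=\chi(0)=\frac14+\frac15\kappa^2\in[0.35,\,0.45]$. We claim that
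\begin{equation}\label{eq:chi}
\chi\ge\chi_0\ \text{ on }(a,0],\qquad \chi>0.24\ \text{ on }[0,b),\qquad \lim_{x\downarrow a}\chi(x)=\frac{3+2z}{5z}.
\end{equation}

Differentiating \eqref{eq:ode} at $0$ gives $7\chi'(0)=-3m-4\kappa\chi_0<0$. The first claim follows by convexity.

For the second, suppose that $x\in(0,b)$ is the first point with $\chi(x)=0.24$. Then $\chi'(x)\le0$. But $\frac12g^2\ge g-\frac12$, so the right side of \eqref{eq:ode} at $x$ is at least
\[
0.06+1.2\kappa^2-2.16\,\kappa x+0.96\,x^2=0.06-0.015\,\kappa^2+0.96\left(x-\tfrac98\kappa\right)^2>0 .
\]
This is a contradiction.

For the third, note that $1+\xi a=(1-\beta)(1+z)$ and $\E(1-\beta)^{-1}=2/(2-3\pi)$. Hence $f(a)=2z/(2-z)$, and so $g(x)\to2$ as $x\downarrow a$. The limit of $\chi$ is therefore $(1+ma)/z=(3+2z)/(5z)$.

\subsubsection*{Step 3: the case $0<\lambda<1$}
Let $\tau=3m/2=3\kappa/5$. For $y>-1$ we have
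\[
\frac{1+y/2}{(1+y)^2}\ge\frac{1-y/2}{1+y}=1-\frac32y+\frac32\cdot\frac{y^2}{1+y}.
\]
Taking $y=\xi'x$ and averaging gives the first inequality in
\begin{equation}\label{eq:inf}
g(x)+\tfrac12xg'(x)\ge1-\tau x+\tfrac32x^2\chi(x)\ge\frac1{1+\tau x}.
\end{equation}
The second inequality amounts to $\chi(x)\ge0.24\,\kappa^2/(1+\tau x)$. For $x\ge0$ this follows from \eqref{eq:chi}. For $x<0$ we have $1+\tau x\ge1-\frac35(1-z)>\frac35$, so it follows from $\chi(x)\ge\chi_0\ge\frac25\kappa^2$.

By \eqref{eq:inf} and Jensen's inequality,
\[
g(x)-\lambda^2g(\lambda x)=\int_\lambda^1\frac{d}{ds}\left[s^2g(sx)\right]ds\ge\int_\lambda^1\frac{2s\,ds}{1+\tau sx}\ge\frac{1-\lambda^2}{1+tx},
\]
where $t=\tau\int_\lambda^12s^2\,ds/(1-\lambda^2)\le3/5$. This is \eqref{eq:goal}.

\subsubsection*{Step 4: the case $\lambda=-z$}
Take
\[
t=m\,\frac{1+z^3}{1-z^2}=\frac25\cdot\frac{1-z+z^2}{\sqrt z}.
\]
The constant and linear terms of \eqref{eq:goal} then cancel, and \eqref{eq:goal} becomes
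\begin{equation}\label{eq:hcgoal}
\chi(x)\ge z^4\chi(-zx)+\frac{(1-z^2)\,t^2}{1+tx}.
\end{equation}
On $[z_0,\frac12]$ the function $1-z+z^2$ is decreasing, and its value at $z_0$ is $2z_0$. So $t^2\le\frac{16}{25}z_0<\frac14$, and
\[
(1-z^2)\,t^2<0.21,\qquad 1+ta\ge1-\tfrac45z_0>0.69,\qquad 1+tb=1+\tfrac25(1+\kappa^2)\ge1.6 .
\]

Let $x\le0$. Then $0\le-zx\le z^{3/2}$, so $1-zx\xi'\ge1-z^2$. Hence $z^4\chi(-zx)\le z^4\chi_0/(1-z^2)\le\chi_0/12$. By \eqref{eq:chi},
\[
\chi(x)-z^4\chi(-zx)\ge\tfrac{11}{12}\cdot0.35>\frac{0.21}{0.69},
\]
which gives \eqref{eq:hcgoal}.

Let $x\ge0$. The right side of \eqref{eq:hcgoal} is convex in $x$. At $x=0$ it is at most $0.45/16+0.21<0.24$. As $x\uparrow b$ we have $-zx\downarrow a$, so by \eqref{eq:chi} its limit is at most
\[
\frac{z^3(3+2z)}5+\frac{0.21}{1.6}\le0.1+0.132<0.24 .
\]
Hence it is below $0.24$ on all of $[0,b)$, and \eqref{eq:hcgoal} follows from \eqref{eq:chi}. \qed

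\subsection{Proof of Corollary \ref{cor:hc}}\label{sec:hc}
We have $H_z=M_{\pi,-z}$ with $\pi=z/(1+z)$. If $z\ge z_0$, then $\pi(1-\pi)\ge1/5$ and Theorem \ref{thm:signs} applies.

Let $z<z_0$. Since $6z_0^2<1$, we must show non-reconstruction. We use the potential $\Phi$ constructed above for the value $z_0$, for which $k>1$. We have $H_zW=(W_-,W_z)$, and $W_z$ is a convex combination of $W_-$ and $W_{z_0}$. The integral $\int(dW_-)^k(d\nu)^{1-k}$ is convex in the probability measure $\nu$, and it is smallest at $\nu=W_-$. Hence
\[
\Phi(H_zW)\le\Phi(H_{z_0}W)\le z_0^2\,\Phi(W).
\]
By \eqref{eq:recursion} and (P3), we get $\Phi(W^{(h)})\le4(\Delta z_0^2)^h\to0$. \qed

\section{Theorem \ref{thm:GW} - Proof of reconstruction}\label{sec:recon}

This direction holds for every distribution $\psi$ on $2\times2$ stochastic matrices. Let $\rho=\E\lambda^2$, and assume $d\rho>1$. Choose an integer $n$ such that $d_n=\E\min\{N,n\}$ satisfies $d_n\rho>1$.

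Identify the spins with $\pm1$. Given $\sigma(r)$ and $M_i$, the spin of the $i$-th child has mean $\lambda_i\sigma(r)+\nu_i$. Here $\lambda_i=\lambda(M_i)$ and $\nu_i=M_i(+,+)+M_i(-,+)-1\in[-1,1]$. Define
\[
U_0=\sigma(r),\qquad U_{h+1}=\frac1{d_n\rho}\sum_{i\le\min\{N,n\}}\lambda_i\left(U_{h,i}-\nu_i\right),
\]
where $U_{h,i}$ is the estimator $U_h$ for the subtree of the $i$-th child. Then $U_h$ is a function of the tree, the matrices and the spins at level $h$.

Averaging over all three, induction gives $\E[U_h\mid\sigma(r)]=\sigma(r)$. Let $A_h=\max_{s}\E[U_h^2\mid\sigma(r)=s]$. Given $\sigma(r)$ and $N$, the summands are independent. Each has mean $\rho\,\sigma(r)$ and second moment at most $\rho(A_h+3)$. Therefore
\[
A_{h+1}\le\frac{A_h+3}{d_n\rho}+\frac{n^2}{d_n^2},
\]
and so $A_\infty=\sup_hA_h$ is finite.

Let $\overline W^{(h)}$ be the channel whose output consists of the tree, the matrices and the spins at level $h$. The tree and the matrices are independent of $\sigma(r)$. So the total variation distance between $\overline W^{(h)}_+$ and $\overline W^{(h)}_-$ equals $\E\TV{\mu_h^+-\mu_h^-}$. By Cauchy--Schwarz,
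\[
2=\int U_h\,d\left(\overline W^{(h)}_+-\overline W^{(h)}_-\right)\le(2A_\infty)^{1/2}\left(2\,\E\TV{\mu_h^+-\mu_h^-}\right)^{1/2}.
\]
Hence $\E\TV{\mu_h^+-\mu_h^-}\ge1/A_\infty$ for all $h$. \qed

\section{Proof of Theorem \ref{thm:sharp}}\label{sec:sharp}

Now $\kappa^2>2$ and $\eta:=d\,\E\lambda^4<1$. Let $\theta\in[\frac12,1]$. All constants below are independent of $\theta$ and $h$, and $C$ may change from line to line.

Let $X_h$ be the statistic of the channel $\overline W^{(h)}$ from Section \ref{sec:recon}. Put $m_h=\E X_h^2$ and $q_h=\E X_h^4/m_h\le b^2$. By \eqref{eq:TV} and $|X_h|\le b$, it suffices to show that $\inf_hm_h>0$.

Let $Y=\theta\lambda X_h$, with $\lambda$ independent of $X_h$. Let $Z_j$ be the statistic of a product of $j$ channels, each with statistic distributed as $Y$. Then $X_{h+1}$ is distributed as $Z_N$. With $s=\E Y^2=\theta^2m_h/d$, we have $\E Y^4\le\eta q_hs$.

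\subsection*{Moment bounds}
Let $G(x,y)=(1+xy)(x*y)^4$. The function
\[
G(x,y)-x^4-y^4-y\,\partial_yG(x,0)-x\,\partial_xG(0,y)
\]
vanishes on both axes, together with its first derivatives. It is smooth where $|xy|\le1/2$, and it is bounded on $[a,b]^2$. By Taylor's formula, it is at most $Cx^2y^2$ in absolute value. So \eqref{eq:law} gives $\E Z_{j+1}^4\le\E Z_j^4+\E Y^4+Cs\,\E Z_j^2$.

The kernel $K$ is bounded, so \eqref{eq:second} gives $|\E Z_{j+1}^2-\E Z_j^2-s|\le Cs\,\E Z_j^2$. Also $s\le\E Z_j^2\le1$ for $j\ge1$, because the statistic of one factor is a conditional expectation of $Z_j$. Summing over $j$, we get
\begin{equation}\label{eq:moments}
\E Z_j^2\le Cjs,\qquad \E Z_j^2\ge js-Cj^2s^2,\qquad \E Z_j^4\le j\eta q_hs+Cj^2s^2 .
\end{equation}
Now average over $N$, and let $c_0=\Pr[N\ge1]/(4d)$. We obtain
\begin{equation}\label{eq:rough}
m_{h+1}\ge c_0m_h,\qquad\text{and}\qquad q_{h+1}\le\eta q_h+Cm_h\ \text{ if $m_h$ is small enough}.
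\end{equation}

\subsection*{The second-order gain}
The kernel $K$ is bounded, it is smooth near the origin, and $K(0,0)=\kappa^2-2$. Hence $K(x,y)\ge\kappa^2-2-C(|x|+|y|)$. Let $\omega_j=\min\{1,\sqrt{q_h+jm_h}\}$. By \eqref{eq:moments} and Cauchy--Schwarz, $\E|Z_j|^3\le Cjs\,\omega_j$ and $\E|Y|^3\le Cs\,\omega_j$. So \eqref{eq:second} gives, for $j\ge1$,
\[
\E Z_{j+1}^2-\E Z_j^2-s\ge(\kappa^2-2)\,s^2-Cj\,\omega_j\,s^2 .
\]
Summing over $j<N$ and averaging,
\[
m_{h+1}\ge\theta^2m_h+s^2\left((\kappa^2-2)\Pr[N\ge2]-C\,\E[N^2\omega_N]\right).
\]
By dominated convergence, there are $\delta_0,c_1>0$ such that
\begin{equation}\label{eq:gain}
m_{h+1}\ge\theta^2m_h+c_1m_h^2\qquad\text{whenever } m_h,q_h\le\delta_0 .
\end{equation}

\subsection*{Conclusion}
By \eqref{eq:rough} and $q_h\le b^2$, there are an integer $L$ and $0<\delta<\min\{\delta_0,1\}$ with the following property: if $m_{h-L},\ldots,m_h\le\delta$, then $q_h\le\delta_0$. Put $\delta_*=c_0^{L+1}\delta$, and choose $\theta_0\in[\frac12,1)$ with $\theta_0^2+c_1\delta_*\ge1$.

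Let $\theta\in[\theta_0,1]$. We show by induction that $m_h\ge\delta_*$ for all $h$. We have $m_0=1$. Suppose that $m_h\ge\delta_*$. If $m_i>\delta$ for some $i$ with $\max\{0,h-L\}\le i\le h$, then \eqref{eq:rough} gives $m_{h+1}\ge\delta_*$. Otherwise $h>L$ and \eqref{eq:gain} applies, so $m_{h+1}\ge(\theta^2+c_1\delta_*)\,m_h\ge\delta_*$. This completes the proof. \qed

\begin{thebibliography}{99}

\bibitem{BST} N.~Bhatnagar, A.~Sly and P.~Tetali. Reconstruction threshold for the hardcore model. arXiv:1004.3531, 2010.

\bibitem{BRZ} P.~M.~Bleher, J.~Ruiz and V.~A.~Zagrebnov. On the purity of the limiting Gibbs state for the Ising model on the Bethe lattice. \emph{J. Stat. Phys.} 79, 1995.

\bibitem{BCMR} C.~Borgs, J.~Chayes, E.~Mossel and S.~Roch. The Kesten--Stigum reconstruction bound is tight for roughly symmetric binary channels. \emph{FOCS}, 2006. arXiv:math/0604366.

\bibitem{BW} G.~R.~Brightwell and P.~Winkler. A second threshold for the hard-core model on a Bethe lattice. \emph{Random Structures Algorithms} 24, 2004.

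\bibitem{CLM} F.~Caltagirone, M.~Lelarge and L.~Miolane. Recovering asymmetric communities in the stochastic block model. \emph{IEEE Trans. Netw. Sci. Eng.} 5, 2018.

\bibitem{EZ} C.~Efthymiou and K.~Zampetakis. Broadcasting with random matrices. arXiv:2302.11657, 2023.

\bibitem{EKPS} W.~Evans, C.~Kenyon, Y.~Peres and L.~J.~Schulman. Broadcasting on trees and the Ising model. \emph{Ann. Appl. Probab.} 10, 2000.

\bibitem{FK} M.~Formentin and C.~K\"ulske. A symmetric entropy bound on the non-reconstruction regime of Markov chains on Galton--Watson trees. arXiv:0903.2962, 2009.

\bibitem{Gu} Y.~Gu. Exact reconstruction thresholds on hypertrees over a symmetric binary alphabet. arXiv:2606.21699, 2026.

\bibitem{GP} Y.~Gu and Y.~Polyanskiy. Non-linear log-Sobolev inequalities for the Potts semigroup and applications to reconstruction problems. arXiv:2005.05444, 2020.

\bibitem{KS} H.~Kesten and B.~P.~Stigum. Additional limit theorems for indecomposable multidimensional Galton--Watson processes. \emph{Ann. Math. Statist.} 37, 1966.

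\bibitem{LN} W.~Liu and N.~Ning. Large degree asymptotics and the reconstruction threshold of the asymmetric binary channels. \emph{J. Stat. Phys.} 174, 2019. arXiv:1812.06039.

\bibitem{MP} A.~Makur and Y.~Polyanskiy. Comparison of channels: criteria for domination by a symmetric channel. \emph{IEEE Trans. Inform. Theory} 64, 2018.

\bibitem{Mos} E.~Mossel. Reconstruction on trees: beating the second eigenvalue. \emph{Ann. Appl. Probab.} 11, 2001.

\bibitem{OA3} OpenAI. The exact reconstruction threshold for the three-state symmetric channel. Preprint, \texttt{github.com/openai/math}, September 2026.

\bibitem{OA4} OpenAI. The reconstruction threshold for the ferromagnetic four-state Potts model. Preprint, \texttt{github.com/openai/math}, October 2026.

\bibitem{PP} R.~Pemantle and Y.~Peres. The critical Ising model on trees, concave recursions and nonlinear capacity. \emph{Ann. Probab.} 38, 2010.

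\bibitem{RSZ} F.~Ricci-Tersenghi, G.~Semerjian and L.~Zdeborov\'a. Typology of phase transitions in Bayesian inference problems. \emph{Phys. Rev. E} 99, 2019. arXiv:1806.11013.

\bibitem{Sly} A.~Sly. Reconstruction for the Potts model. \emph{Ann. Probab.} 39, 2011.

\end{thebibliography}

\end{document}
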